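# Generic uniqueness of the Narasimhan–Ramanan factorization and applications to Berry connections and gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every connection with structure group $G=O(k)$, $U(k)$ or $Sp(k)$ can be written locally as $U^*dU$, and is induced by a map to a Grassmannian $\mathrm{Gr}$. We determine when the map can be recovered from the connection. Let the manifold have dimension $n\ge3$ and let the Lie algebra of $G$ be non-abelian. If $\dim\mathrm{Gr}<(n-1)\dim G$, then every map in an open dense set of smooth maps is determined by its connection, up to a constant isometry. The bound is sharp: generic uniqueness fails for smooth maps above it, and for analytic germs at equality. As an application we find exactly when the Berry connection of a generic group of bands locally determines the band projector.

## I. Introduction

### A. Universal connections and uniqueness

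Let $U$ be an $N\times k$ matrix with orthonormal columns that depends smoothly on $n$ variables. Its column space defines a map $f$ to a Grassmannian. The pullback of the canonical connection under $f$ has the components

$$A_j=U^*\partial_jU,\qquad j=1,\dots,n.\tag{1}$$

Narasimhan and Ramanan [1] proved that every connection arises in this way when $N$ is large. The factor $U$ is never strictly unique, since $TU$ also satisfies (1) for every constant unitary matrix $T$. We ask when this is the only indeterminacy.

The existence problem has been studied in detail. For $U(k)$, the value $N=(n+1)(2n+1)k^3$ suffices [1]. Schlafly [2] gave necessary conditions and sufficient conditions for local universality for the three classical series. Gromov [3, §2.2.6] and D'Ambra [4] obtained bounds of order $nk$ for $O(k)$. For large $N$, Ramadas [5] described the topology of the space of maps that induce a given connection.

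Uniqueness is known for special maps, such as holomorphic maps to projective space [6] and the maps given by the ADHM construction [7]. For the analogous problem on isometric immersions, Berger, Bryant and Griffiths [8] proved generic rigidity in a restricted range of codimensions. We know of no earlier uniqueness theorem for generic connection-inducing maps. We prove one in the whole range in which (1) is overdetermined, for all $n\geq3$.

One step of the proof uses the column-space technique for structured matrix factorizations in [9, Appendix A]. Full column rank forces two factorizations to have the same column space, and a generic column space contains no unexpected vectors of the prescribed form. In our setting the matrix entries are differential operators, the prescribed form is "order zero", and a count of rank strata takes the place of the trisecant lemma. Comparing the linearizations at two solutions is also a familiar device for secant varieties [10] and for frameworks [11]. We linearize by means of Kähler differentials, as in Johnson [12]. The proofs of sharpness use the Janet–Cartan induction and Gromov's method of inverting underdetermined operators [3, §2.3.8].

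### B. Notation

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, let $c=\dim_{\mathbb R}\mathbb F$, and let $*$ denote the conjugate transpose. A square matrix $T$ over $\mathbb F$ is *unitary* if $T^*T=I$. We write $G$ for the group of unitary $k\times k$ matrices and $\mathfrak g$ for its Lie algebra. If $\mathbb F=\mathbb R$, we assume $k\ge2$.

Let $N=k+q$ with $q\ge1$, and let $\mathrm{Gr}$ be the Grassmannian of $k$-planes in $\mathbb F^N$. Put

$$\mathfrak m=\mathbb F^{q\times k},\qquad p=\dim_{\mathbb R}\mathrm{Gr}=ckq,\qquad \gamma=\dim_{\mathbb R}\mathfrak g .$$

For matrices $X,Y$ of equal size with $k$ columns, define

$$\Omega(Y,X)=Y^*X-X^*Y\in\mathfrak g,\qquad \langle Y,X\rangle=\operatorname{Re}\operatorname{tr}Y^*X .$$

For $\lambda\in\mathfrak g$ we have

$$\operatorname{Re}\operatorname{tr}\big(\Omega(Y,X)\lambda\big)=2\langle Y,X\lambda\rangle=-2\langle Y\lambda,X\rangle.\tag{2}$$

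Moreover, if $X\lambda=0$ for all $\lambda\in\mathfrak g$, then $X=0$.

If $Q=[U\ U_\perp]$ is unitary, we put $X_j=U_\perp^*\partial_jU\in\mathfrak m$. The curvature of (1) is then

$$F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j]=\Omega(X_i,X_j).\tag{3}$$

### C. Statement of the problem and organization of the paper

*Uniqueness.* Let $M$ be a connected smooth $n$-manifold without boundary. Two maps $f,f':M\to\mathrm{Gr}$ *induce the same connection* if the pullbacks of the tautological bundle are isomorphic as $\mathbb F$-bundles with metric and connection. Corresponding local frames then satisfy $U^*dU=U'^*dU'$. The maps are *congruent* if $f'=Tf$ for a constant unitary $T$. We say that $f$ is *determined by its connection* if every smooth $f'$ that induces the same connection is congruent to $f$.

*The parameter count.* System (1) consists of $n\gamma$ equations for $p+\gamma$ functions. The two numbers agree at $q=q_0$, where

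$$q_0=\frac{(n-1)\gamma}{ck}=\begin{cases}(n-1)(k-1)/2,&G=O(k),\\ (n-1)k/2,&G=U(k),\\ (n-1)(2k+1)/4,&G=Sp(k).\end{cases}\tag{4}$$

*Organization and results.* Section II states that $q_0$ is the threshold for generic uniqueness. Sections III and IV contain applications to band theory and to the local representation of gauge fields. Appendix A proves uniqueness, and Appendices B and C prove sharpness.

## II. Main result

Spaces of smooth maps carry the Whitney $C^\infty$ topology.

**Theorem 1.** *Let $n\ge3$.*

1. *If $q<q_0$ and $\mathfrak g$ is non-abelian, then every map in an open dense subset of $C^\infty(M,\mathrm{Gr})$ is determined by its connection.*
2. *If $q>q_0$, then there is an open dense subset of $C^\infty(M,\mathrm{Gr})$ in which no map is determined by its connection.*
3. *Let $q\ge q_0$, and let $f:(\mathbb R^n,0)\to\mathrm{Gr}$ be an analytic germ whose 1-jet lies outside a certain proper algebraic subset. Then the connection of $f$ is induced by a one-parameter family of pairwise non-congruent analytic germs.*

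*Proof.* See Appendices A, B and C, respectively. ∎

We comment on the scope of the theorem.

- In statement 1, only $f$ is generic. The competing map $f'$ is an arbitrary smooth map, and need not be close to $f$.
- The proof is local. It produces a nonzero polynomial $\Delta$ in finitely many derivatives of $f$, taken in suitable charts. The germ of $f$ is determined by its connection at every point where $\Delta\ne0$.
- The non-abelian cases are $O(k)$ with $k\ge3$, $U(k)$ with $k\ge2$, and $Sp(k)$ with $k\ge1$. For $O(2)$ and $U(1)$, statement 1 is false. There the universal curvature is locally a symplectic form, and Hamiltonian diffeomorphisms with small support preserve the universal connection.
- The curvature at one point is not enough for statement 1. Take $n=3$, $G=U(k)$ with $k\geq3$, and $q=k-1$. Modulo $U(q)$, system (3) has at least $(k-1)(5k+1)$ unknowns, but only $3k^2$ equations.

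**Table I.** The largest $N$ covered by statement 1.

| $n$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $O(3)$ | 4 | 5 | 6 | 7 | 8 |
| $O(4)$ | 6 | 8 | 9 | 11 | 12 |
| $U(2)$ | 3 | 4 | 5 | 6 | 7 |
| $U(3)$ | 5 | 7 | 8 | 10 | 11 |
| $Sp(1)$ | 2 | 3 | 3 | 4 | 5 |

## III. An application in band theory

Consider an $N\times N$ Hermitian matrix that depends on a point of $M$, with $k$ eigenvalues separated from the others. Let $\Pi=UU^*$ be the corresponding spectral projector. Then (1) is the Berry, or Wilczek–Zee, connection [13]. The matrices $X_i^*X_j$ form the non-abelian quantum geometric tensor [14]. Its antisymmetric part is the curvature (3), and its symmetric part is the quantum metric.

**Corollary 2.** *Let $n\ge3$ and $2\le k<N$. If*

$$N<k(n+1)/2,\tag{5}$$

*then the Berry connection of a generic projector determines the projector up to conjugation by a constant unitary matrix. In particular, it determines the quantum metric. If (5) fails, then the Berry connection of a generic analytic germ does not determine its quantum metric.*

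*Proof.* For $G=U(k)$, condition (5) is $q<q_0$. Apply statements 1 and 3 of Theorem 1. The germs constructed in Appendix C are distinguished by the function $\operatorname{tr}X_1^*X_1$. ∎

On a three-dimensional Brillouin zone, (5) says that the group contains more than half of the bands.

## IV. An application to the local representation of gauge fields

Call $X=(X_1,\dots,X_n)\in\mathfrak m^n$ *regular* if the map

$$\mathfrak m\to\mathfrak g^{n-1},\qquad Y\mapsto(\Omega(X_i,Y))_{i<n},$$

is surjective. By Lemma 6 below, a generic $X$ is regular when $n\ge3$ and $q\ge q_0$. The following lemma is an instance of the classical Janet–Cartan method.

**Lemma 3.** *Let $A$ be an analytic connection near $0\in\mathbb R^n$. Suppose that $F_{ij}(0)=\Omega(X_i,X_j)$ for a regular $X$. Then (1) has a one-parameter family of analytic solutions near $0$ that define pairwise non-congruent germs.*

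*Proof.* See Appendix C. ∎

**Corollary 4.** *Let $n\ge3$. If $q\ge q_0$, then every analytic connection whose curvature at $0$ lies outside a certain proper algebraic subset has the form (1) near $0$. If $q<q_0$, then for large $s$ the $s$-jets of connections of the form (1) lie in a proper algebraic subset.*

*Proof.* Let $q\ge q_0$ and fix a regular $X^0$. For a surjective real linear map $\mathcal L$, write $\mathcal L^+=\mathcal L^T(\mathcal L\mathcal L^T)^{-1}$. Given $F$, put $X_1=X_1^0$ and, for $l=2,\dots,n$,

$$X_l=X_l^0+\mathcal L_l^+\big((F_{il})_{i<l}-\mathcal L_lX^0_l\big),\qquad \mathcal L_lY=(\Omega(X_i,Y))_{i<l}.$$

These expressions are rational in $F$. At $F_{ij}=\Omega(X_i^0,X_j^0)$ they give $X=X^0$, and all $\mathcal L_l$ are surjective there. Hence they give a regular solution of (3) for every $F$ outside a proper algebraic subset, and Lemma 3 applies.

The second claim is the usual count of jets. The $s$-jet of $A$ is a polynomial function of the $(s+1)$-jet of $U$. If $q<q_0$, then $(p+\gamma)\binom{n+s+1}{n}<n\gamma\binom{n+s}{n}$ for large $s$. ∎

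For example, a generic analytic $SU(2)=Sp(1)$ gauge field in four dimensions is locally induced from $\mathbb{HP}^3$, and not uniquely. It is not induced from $\mathbb{HP}^2$, and a generic map to $\mathbb{HP}^2$ is determined by its gauge field. Corollary 4 concerns generic connections, so it does not replace the universality theorems in [1]–[4].

## V. Conclusion

For $n\ge3$ and the non-abelian classical Lie algebras, the factorization (1) is generically unique as soon as it is overdetermined. For analytic germs this condition is also necessary. We have not treated surfaces, or global smooth uniqueness in the borderline case $q=q_0$.

## Appendix A. Proof of statement 1 of Theorem 1

Subsection A sets up the algebra. Subsection B proves uniqueness over a differential field under three assumptions, and Subsection C checks them. Subsection D returns to smooth maps.

### A. The algebraic setting

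*Charts.* For $Z\in\mathfrak m$ put

$$Q(Z)=[U(Z)\ U_\perp(Z)]=(I+C)(I-C)^{-1},\qquad C=\begin{bmatrix}0&-Z^*\\ Z&0\end{bmatrix}.$$

This matrix is unitary and rational in the real coordinates of $Z$. We have $U_\perp^*dU=J(Z)\,dZ$, where $J(Z)\in\operatorname{End}_{\mathbb R}\mathfrak m$ and $J(0)=2I$. Thus $Z$ is a coordinate on $\mathrm{Gr}$ near $Z=0$. The unitary translates of this chart cover $\mathrm{Gr}$, and we call them *standard charts*.

*The generic map.* Regard the $p$ coordinates of $Z$ and all their formal derivatives as independent indeterminates over $\mathbb C$. They generate a ring $\mathbb C\{Z\}$ with commuting derivations $\partial_1,\dots,\partial_n$. Let $K$ be its fraction field. Then $U$, $A_j$ and $X_j=J(Z)\partial_jZ$ have coordinates in $K$. The coordinates of $X_1,\dots,X_n$ are algebraically independent over $\mathbb C$.

Coordinates always refer to real bases. A subscript $L$ denotes extension of scalars from $\mathbb R$ to a field $L$. Matrix products, $*$ and $\operatorname{Re}\operatorname{tr}$ are extended linearly over $L$. In particular, $*$ acts on $\mathbb F$ and not on $L$.

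*Operators.* Let $L\supseteq K$ be a differential field. The ring $L[\partial_1,\dots,\partial_n]$ is an Ore domain, so it has a skew field of fractions $\mathcal D$. We write $\partial_j\circ a$ for a product in $\mathcal D$.

Order and principal symbol extend multiplicatively to $\mathcal D$. An element of order at most $s$ has a *symbol of degree $s$* in $L(\xi_1,\dots,\xi_n)$. This symbol is homogeneous of degree $s$, is additive, and vanishes exactly when the order is less than $s$. The order of a vector is the largest order of its coordinates.

A subscript $\mathcal D$ indicates coordinates in $\mathcal D$. In all matrix expressions, scalars from $L$ multiply such coordinates from the left. Consequently an $L$-linear map extends to a map of right $\mathcal D$-vector spaces.

*Variations.* A *variation* is a $\mathbb C$-linear map $\delta:L\to\mathcal D$ such that

$$\delta(ab)=a\,\delta b+b\,\delta a,\qquad \delta(\partial_ja)=\partial_j\circ\delta a .$$

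The vector $\delta Z\in\mathfrak m_{\mathcal D}$ can be prescribed arbitrarily. Indeed, the Kähler differentials of $L$ over $\mathbb C$ form a left $L[\partial]$-module in which $d$ commutes with the $\partial_j$ [12]. The derivatives of $Z$ are algebraically independent, so the coordinates of $dZ$ are independent over $L[\partial]$. They stay independent after localization to $\mathcal D$. We can therefore compose $d$ with a $\mathcal D$-linear functional that takes any given values on them.

Since $J$ is invertible, $U_\perp^*\delta U$ can also be prescribed arbitrarily. For $v\in\mathfrak m_L$, choose a variation $\delta_v$ with $U_\perp^*\delta_vU=v$. Then $\delta_vQ$ has coordinates in $L$. Hence

$$\delta_vX_j\ \text{ has order at most }1,\ \text{ with symbol }\ \xi_jv\ \text{ in degree }1.\tag{6}$$

### B. A uniqueness result under explicit assumptions

The symbol of the linearization of (1) is the map

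$$S_\xi(Y,\psi)=\big(\Omega(Y,X_j)+\xi_j\psi\big)_{j=1}^n,\qquad (Y,\psi)\in\mathfrak m\oplus\mathfrak g,$$

with scalars extended as needed.

**Theorem 5.** *Let $L\supseteq K$ be a differential field, and let $U'\in(\mathbb F^{N\times k})_L$ satisfy*

$$U'^*U'=I,\qquad U'^*\partial_jU'=A_j\quad(1\le j\le n).\tag{7}$$

*Assume that*

1. *$\mathfrak g$ is non-abelian;*
2. *$S_\xi$ is injective for all $\xi\in\overline L^{\,n}$ outside an algebraic set of codimension at least $2$;*
3. *the only $b_1,\dots,b_n\in(\mathbb F^{q\times q})_L$ such that $\sum_jb_jv\mu_j=0$ whenever $v\in\mathfrak m_L$, $\mu_j\in(\mathbb F^k)_L$ and $\sum_jX_j\mu_j=0$ are $b_1=\dots=b_n=0$.*

*Then $U'=TU$, where $T^*T=I$ and $\partial_jT=0$ for all $j$.*

*Proof.* Put $P'=I-U'U'^*$ and $X_j'=P'\partial_jU'$, and let

$$\mathfrak m'=\{Y\in(\mathbb F^{N\times k})_L:\ U'^*Y=0\}.$$

This space has dimension $p$. The form $\langle\cdot,\cdot\rangle$ is nondegenerate on it, because $P'$ is a self-adjoint projector. Define right $\mathcal D$-linear maps to $\mathfrak g_{\mathcal D}^n$ by

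$$\mathcal S(Y,\varphi)_j=\Omega(Y,X_j)+\partial_j\circ\varphi+[A_j,\varphi]\quad\text{on }\mathfrak m_{\mathcal D}\oplus\mathfrak g_{\mathcal D},$$

$$\mathcal S'(Y,\varphi)_j=\Omega(Y,X'_j)+\partial_j\circ\varphi+[A_j,\varphi]\quad\text{on }\mathfrak m'_{\mathcal D}\oplus\mathfrak g_{\mathcal D}.$$

Applying a variation to (1) and to (7) gives

$$\mathcal S(U_\perp^*\delta U,\ U^*\delta U)=\delta A=\mathcal S'(P'\delta U',\ U'^*\delta U').\tag{8}$$

**(i) The range of $\mathcal S$ contains only the obvious vectors of $\mathfrak g_L^n$.** Let $(Y,\varphi)\neq0$ and put $s=\max(\operatorname{ord}Y,\operatorname{ord}\varphi+1)$. Let $y$ and $\psi$ be the symbols of $Y$ and $\varphi$ of degrees $s$ and $s-1$. The symbol of $\mathcal S(Y,\varphi)$ of degree $s$ is $S_\xi(y,\psi)$, which is nonzero by assumption 2. Thus

$$\operatorname{ord}\mathcal S(Y,\varphi)=\max(\operatorname{ord}Y,\operatorname{ord}\varphi+1),\tag{9}$$

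and $\mathcal S$ is injective.

Suppose now that $\mathcal S(Y,\varphi)=a$ with $0\ne a\in\mathfrak g_L^n$. Then $s=0$ and $S_\xi(y,\psi)=a$. By Cramer's rule and assumption 2, the rational functions $y$ and $\psi$ are regular outside a set of codimension at least $2$. So they are polynomials. Their degrees are $0$ and $-1$, whence $y\in\mathfrak m_L$ and $\psi=0$. We have shown that

$$\operatorname{range}\mathcal S\cap\mathfrak g_L^n=\{\mathcal S(y,0):y\in\mathfrak m_L\}.\tag{10}$$

**(ii) The two ranges coincide.** In (8), the vector $U_\perp^*\delta U$ is arbitrary. Also $\mathcal S(0,\varphi)=\mathcal S'(0,\varphi)$. Hence $\operatorname{range}\mathcal S\subseteq\operatorname{range}\mathcal S'$. Both domains have dimension $p+\gamma$, and $\mathcal S$ is injective. So the ranges are equal and $\mathcal S'$ is injective.

For $w'\in\mathfrak m'$, the vector $\mathcal S'(w',0)$ lies in $\mathfrak g_L^n$. By (10), there is an $L$-linear bijection $\sigma:\mathfrak m_L\to\mathfrak m'$ such that

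$$\Omega(\sigma w,X_j')=\Omega(w,X_j)\quad\text{for all }w\text{ and }j.\tag{11}$$

Now (8), (11) and the injectivity of $\mathcal S'$ give

$$P'\delta_vU'=\sigma v,\qquad U'^*\delta_vU'=U^*\delta_vU.\tag{12}$$

In particular, $\delta_vU'$ has coordinates in $L$. Since $X'_j=\partial_jU'-U'A_j$, the vector $P'\delta_vX_j'$ has order at most $1$, with symbol $\xi_j\sigma v$.

**(iii) The map $\sigma$ preserves $\Omega$.** Fix $v,w\in\mathfrak m$ and apply $\delta_v$ to (11). Put $Y=\sigma^{-1}P'\delta_v(\sigma w)\in\mathfrak m_{\mathcal D}$. Using (11) once more, we obtain

$$\Omega(Y,X_j)=\Omega(w,\delta_vX_j)-\Omega(\sigma w,P'\delta_vX_j').$$

The right side has order at most $1$, with symbol $\xi_j\kappa$, where $\kappa=\Omega(w,v)-\Omega(\sigma w,\sigma v)$. By (9), $Y$ has order at most $1$. Its symbol $y$ of degree $1$ satisfies $S_\xi(y,-\kappa)=0$. Hence $\kappa=0$, and by bilinearity

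$$\Omega(\sigma w,\sigma v)=\Omega(w,v)\quad\text{for all }v,w\in\mathfrak m_L.\tag{13}$$

**(iv) The map $\sigma$ is multiplication by a matrix.** Define $\tau:\mathfrak m_L\to\mathfrak m'$ by $\langle\sigma w,\tau v\rangle=\langle w,v\rangle$. By (2) and (13),

$$(\sigma v)\lambda=\tau(v\lambda)\quad\text{for all }\lambda\in\mathfrak g.\tag{14}$$

We claim that $\tau v=Rv$ for some $R\in(\mathbb F^{N\times q})_L$.

Suppose first that $k\ge2$. Let $a\in\mathbb F^k$ be a unit vector and let $x\in(\mathbb F^q)_L$. We show that $\tau(xa^*)$ has the form $x'a^*$.

- If $\mathbb F\ne\mathbb R$, apply (14) with $\lambda=a\mathrm ia^*$ and $v=-x\mathrm ia^*$, where $\mathrm i\in\mathbb F$ is an imaginary unit.
- If $\mathbb F=\mathbb R$, take a unit vector $b\perp a$ and apply (14) with $\lambda=ba^T-ab^T$ and $v=xb^T$. The rows of $\tau(xa^T)$ lie in the span of $a^T$ and $b^T$. Since $k\ge3$, there are two independent choices of $b$, so the rows are multiples of $a^T$.

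Let $e_l$ be the standard basis vectors, and write $\tau(xe_l^*)=R_l(x)e_l^*$. For $l\ne m$ and $s\in\mathbb F$, take $a^*$ proportional to $e_l^*+se_m^*$. This gives $R_m(xs)=R_l(x)s$. So the maps $R_l$ coincide and are right $\mathbb F$-linear, which proves the claim.

If $k=1$, then $\mathbb F=\mathbb H$. Let $s,t$ be imaginary unit quaternions. Replacing $v$ by $vs$ in (14), with $\lambda=s$, gives $\sigma(vs)=(\tau v)s$. Hence $\tau(vst)=\sigma(vs)t=(\tau v)st$. The products $st$ span $\mathbb H$, so the claim holds in this case too.

By (14), $(\sigma v-Rv)\lambda=0$ for all $\lambda$, so $\sigma v=Rv$. The definition of $\tau$ now gives $R^*R=I$. Also $U'^*R=0$, so $Q'=[U'\ R]$ is unitary. Finally, (11) reads $\Omega(w,R^*X'_j-X_j)=0$ for all $w$. By (2), $R^*X_j'=X_j$.

**(v) The two full frames differ by a constant.** Put $\omega_j=Q^*\partial_jQ$ and $\vartheta=Q^*\delta_vQ$, and define $\omega_j'$ and $\vartheta'$ in the same way from $Q'$. All these matrices are skew-Hermitian. By (7), (12) and step (iv), the primed and unprimed matrices have the same first $k$ columns. Hence

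$$\omega_j'-\omega_j=\operatorname{diag}(0,b_j),\qquad \vartheta'-\vartheta=\operatorname{diag}(0,\beta_v),$$

where $b_j$ does not depend on $v$. Both frames satisfy the Maurer–Cartan identity

$$\delta_v\omega_j-\partial_j\circ\vartheta=\omega_j\vartheta-\vartheta\omega_j .$$

Subtracting the lower left blocks of the two identities gives $b_jv=\beta_vX_j$. So $\sum_jX_j\mu_j=0$ implies $\sum_jb_jv\mu_j=0$. By assumption 3, all $b_j$ vanish.

The matrix $T=Q'Q^*$ is unitary, satisfies $TU=U'$, and has $\partial_jT=Q'(\omega_j'-\omega_j)Q^*=0$. ∎

### C. Generic validity of the assumptions

**Lemma 6.** *Let $m=n-1\ge2$. For $X\in\mathfrak m_{\mathbb C}^m$, define $\mathcal L_X:\mathfrak m_{\mathbb C}\to\mathfrak g_{\mathbb C}^m$ by $\mathcal L_XY=(\Omega(X_i,Y))_{i\le m}$.*

1. *If $q<q_0$, then $\mathcal L_X$ is injective for all $X$ outside an algebraic set of codimension at least $2$.*
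2. *If $q\ge q_0$, then $\mathcal L_X$ is surjective for generic $X$.*
3. *If $q>q_0$, then for generic $X$ the kernel of $\mathcal L_X$ contains a $Y$ that is injective as a map $(\mathbb F^k)_{\mathbb C}\to(\mathbb F^q)_{\mathbb C}$.*

*Proof.* Put $t=q-q_0$ and $h=m/2-1\ge0$. Let $\rho\le ck$ be the rank of $Y$ as a map $(\mathbb F^k)_{\mathbb C}\to(\mathbb F^q)_{\mathbb C}$. We split $\mathfrak m_{\mathbb C}$ into finitely many rank strata $\mathcal Y$. On each of them the linear map $\Omega(\cdot,Y)$ has a constant rank $\ell$. The set

$$\{(Y,X):Y\in\mathcal Y,\ \mathcal L_XY=0\}\tag{15}$$

is then a vector bundle over $\mathcal Y$. Its dimension is $mp+\varepsilon$, where $\varepsilon=\dim\mathcal Y-m\ell$.

*Case $\mathbb F=\mathbb R$.* Here $Y$ is a complex $q\times k$ matrix of rank $r=\rho$, and $\Omega(Y,X)=Y^TX-X^TY$. We have $\dim\mathcal Y=r(q+k-r)$ and $\ell=r(2k-r-1)/2$. Thus

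$$\varepsilon=t\rho-hr(k-r).$$

*Case $\mathbb F=\mathbb C$.* Here $Y$ is a pair $(Y^{(1)},Y^{(2)})$ of complex $q\times k$ matrices, of ranks $r_1$ and $r_2$, and $\rho=r_1+r_2$. The form $\Omega(Y,X)$ is identified with $Y^{(2)T}X^{(1)}-X^{(2)T}Y^{(1)}$. We have $\dim\mathcal Y=\sum_ir_i(q+k-r_i)$ and $\ell=k\rho-r_1r_2$. Thus

$$\varepsilon=t\rho-(r_1-r_2)^2-h\big(r_1(k-r_2)+r_2(k-r_1)\big).$$

*Case $\mathbb F=\mathbb H$.* Here $Y$ is a complex $2q\times2k$ matrix of rank $r=\rho/2$. The form $\Omega(Y,X)$ is identified with $Y^TJ_0X+(Y^TJ_0X)^T$, where $J_0$ is the standard symplectic matrix. We have $\dim\mathcal Y=r(2q+2k-r)$ and $\ell=r(4k-r+1)/2$. Thus

$$\varepsilon=t\rho-hr(2k-r).$$

In all three cases, $\varepsilon\le t\rho$.

If $t<0$, then the integer $\varepsilon$ is at most $-1$ on every nonzero stratum. The nonempty fibers of (15) over $X$ have positive dimension, since $Y$ can be rescaled. So the projection of (15) has dimension at most $mp-2$. This proves statement 1.

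If $t\ge0$ and $X$ is generic, then $\ker\mathcal L_X$ meets each stratum in dimension at most $t\rho\le tck=p-m\gamma$. Hence $\mathcal L_X$ is surjective and its kernel has dimension $tck$. If $t>0$, the strata with $\rho<ck$ cannot cover this kernel. This proves statements 2 and 3. ∎

We will use Lemma 6 through the following observation. For $\xi\ne0$, regard $(X_1,\dots,X_n)$ as a linear map on $n$-space, and restrict it to the hyperplane $\ker\xi$. Then

$$\ker S_\xi\cong\ker\mathcal L_{X|\ker\xi},\qquad \operatorname{coker}S_\xi\cong\operatorname{coker}\mathcal L_{X|\ker\xi},\tag{16}$$

where the first isomorphism is $(Y,\psi)\mapsto Y$.

**Lemma 7.** *Let $n\ge3$ and $q<q_0$, and let $\mathfrak g$ be non-abelian. Then assumptions 2 and 3 of Theorem 5 hold for every $L\supseteq K$.*

*Proof.* Consider the complex pairs $(X,\xi)$ for which $S_\xi$ is not injective. By Lemma 6 and (16), those with $\xi\ne0$ form a set of codimension at least $2$. Those with $\xi=0$ have codimension $n$. So the fiber over the generic $X$ is empty or has codimension at least $2$. The coordinates of our $X$ are algebraically independent, and assumption 2 follows.

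On the set of $X$ for which $[X_1\ \cdots\ X_n]$ is surjective, the kernels of this matrix form a vector bundle. Assumption 3 is therefore a Zariski open condition on that set, and one real example suffices.

If $k\ge2$, let $s=k$ and let $a_1,\dots,a_s$ be the standard basis of $\mathbb F^k$. If $k=1$, let $s=4$ and let $a_1,\dots,a_4$ be a real basis of $\mathbb H$. In both cases,

$$\sum_lb_lva_l=0\ \text{ for all }v\in\mathfrak m\quad\Longrightarrow\quad b_1=\dots=b_s=0.\tag{17}$$

This is clear for $k\ge2$. For $k=1$ it follows from $\mathbb H\otimes_{\mathbb R}\mathbb H^{\rm op}\cong\operatorname{End}_{\mathbb R}\mathbb H$.

Split $\{1,\dots,n\}$ into $\lceil n/s\rceil$ blocks of size at most $s$. For each block, form the vector $\mu\in(\mathbb F^k)^n$ with entries $a_1,a_2,\dots$ on that block and zeros elsewhere. By (4),

$$nk-q>n(2k-1)/4\ge n/s.\tag{18}$$

So some surjective $\mathbb F$-linear map $[X_1\ \cdots\ X_n]:\mathbb F^{nk}\to\mathbb F^q$ annihilates all these vectors. By (17), it satisfies assumption 3. ∎

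### D. Passage to smooth maps

*A polynomial condition.* Put

$$E=[U\ \partial_1U\ \cdots\ \partial_nU],\qquad E'=[U'\ \partial_1U'\ \cdots\ \partial_nU'].$$

For a real jet, $E$ has rank $N$ exactly when $[X_1\ \cdots\ X_n]$ has rank $q$. This holds generically by (18), so $EE^*$ is invertible over $K$.

Treat the coordinates of $U'$ as differential indeterminates over $K$, and put $T=E'E^*(EE^*)^{-1}$. Let $\mathfrak a\subset K\{U'\}$ be the differential ideal generated by the equations (7). Consider the coordinates of

$$\partial_jT,\qquad TU-U',\qquad T^*T-I.\tag{19}$$

They lie in every prime differential ideal $\mathfrak p\supseteq\mathfrak a$. This follows from Theorem 5 and Lemma 7, applied to the fraction field of $K\{U'\}/\mathfrak p$.

In characteristic zero, the intersection of these primes is the radical of $\mathfrak a$ [15]. So a power of each coordinate in (19) is a finite combination of derivatives of the equations (7), with coefficients in $K\{U'\}$. Let $\Delta\in\mathbb C\{Z\}$ be a nonzero common denominator for all elements of $K$ that occur. Multiplying by its conjugate, we may assume that $\Delta$ has real coefficients.

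These identities remain valid when smooth functions are substituted for $Z$ and $U'$, wherever $\Delta(Z)\ne0$. Hence, for every smooth solution $U'$ of (7), the expressions (19) vanish on the set $\{\Delta(Z)\ne0\}$.

*An open dense set.* Let $r$ be the order of $\Delta$. Let $\Sigma_s$ be the set of complex $(r+s)$-jets of $Z$ at $0$ for which all derivatives of $\Delta(Z)$ of order at most $s$ vanish at $0$. We claim that $\operatorname{codim}\Sigma_s\to\infty$.

Take a jet in an irreducible component of $\Sigma_s$, and represent it by a polynomial $Z_0$. Choose a polynomial $Z_1$ such that $Z=Z_0+x_1^{r+s+1}Z_1$ satisfies $\Delta(Z)\ne0$ at $(1,0,\dots,0)$. Then the polynomial $\Delta(Z)$ has a nonzero derivative of some order at $0$. So for large $s'$, the set $\Sigma_{s'}$ does not contain the preimage of that component. There are finitely many components, and the claim follows.

Fix $s$ with $\operatorname{codim}\Sigma_s>n$. Fix a countable atlas of $M$ and a finite cover of $\mathrm{Gr}$ by standard charts. Call a jet *good* if $E$ has rank $N$ and the jet lies outside $\Sigma_s$ in at least one pair of these charts. Good jets form an open set.

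The rank condition fails in real codimension $c(nk-q+1)$. This exceeds $n$ by (18), because $c(2k-1)\ge4$ when $\mathfrak g$ is non-abelian. So the jets that are not good lie in a countable union of submanifolds of codimension greater than $n$. By Thom's jet transversality theorem, the maps whose jets are good at every point form a dense set. This set is also open.

*End of the proof.* Let $f$ be such a map, and let $f'$ induce the same connection. Near any point, in suitable charts, $\Delta(Z)$ vanishes nowhere to infinite order. Thus $\{\Delta(Z)\neq0\}$ is dense there. The matrix $T$ is smooth, since $E$ has rank $N$. By continuity, the expressions (19) vanish on the whole neighborhood.

Hence locally $U'=TU$ with $T$ constant and unitary. The rank condition makes $T$ unique, so the local constants agree on overlaps. Since $M$ is connected, $f'=Tf$. ∎

## Appendix B. Proof of statement 2 of Theorem 1

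Write $\nabla_j=\partial_j+[A_j,\cdot\,]$. The linearization of (1) is the operator

$$(Y,\varphi)\mapsto\big(\Omega(Y,X_j)+\nabla_j\varphi\big)_j.\tag{20}$$

**Lemma 8.** *If $n\ge3$ and $q>q_0$, then (20) has a right inverse that is a differential operator with coefficients in $\mathbb R\{Z\}[1/\Delta_1]$, for some $\Delta_1\ne0$.*

*Proof.* By (2), the formal adjoint of (20) is, up to constant factors,

$$\mathcal P\Lambda=\Big(\sum_jX_j\Lambda_j,\ \sum_j\nabla_j\Lambda_j\Big),\qquad\Lambda\in\mathfrak g^n .$$

It suffices to find a left inverse of $\mathcal P$ over $K[\partial]$, since we can then take real parts and adjoints.

Suppose that there is none. Then the quotient of $K[\partial]^{n\gamma}$ by the submodule generated by the rows of $\mathcal P$ is nonzero. Let $L$ be the fraction field of its symmetric algebra over $K$. This is a differential field, and the images of the standard generators give a nonzero $\Lambda\in\mathfrak g_L^n$ with $\mathcal P\Lambda=0$.

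Apply $\delta_v$ to this equation, and put $\Lambda(\xi)=\sum_j\xi_j\Lambda_j$. By (6), the vector $\sum_jX_j\delta_v\Lambda_j$ has order at most $1$, with symbol $-v\Lambda(\xi)$. The vector

$$\sum_j\big(\partial_j\circ\delta_v\Lambda_j+[A_j,\delta_v\Lambda_j]\big)=-\sum_j[\delta_vA_j,\Lambda_j]$$

also has order at most $1$.

Let $s=\max(1,\operatorname{ord}\delta_v\Lambda)$, and let $\lambda$ be the symbol of $\delta_v\Lambda$ of degree $s$. Then $\sum_j\xi_j\lambda_j=0$. If $s>1$, we also have $\sum_jX_j\lambda_j=0$, so the nonzero vector $\lambda$ annihilates the range of $S_\xi$. This is impossible, because $S_\xi$ is surjective over $L(\xi)$ by Lemma 6 and (16). Hence $s=1$ and $\sum_jX_j\lambda_j=-v\Lambda(\xi)$.

For $(Y,\psi)\in\ker S_\xi$, identity (2) now gives

$$0=\sum_j\operatorname{Re}\operatorname{tr}\big(S_\xi(Y,\psi)_j\lambda_j\big)=2\langle Y\Lambda(\xi),v\rangle .$$

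As $v$ is arbitrary, $Y\Lambda(\xi)=0$. By Lemma 6, we can choose $Y$ injective over the algebraic closure of $L(\xi)$. Thus $\Lambda=0$, a contradiction. ∎

We use the Nash–Moser theorem in the following form [16, Part III, Theorem 1.1.3]. A smooth tame map on an open subset of a tame Fréchet space, with values in such a space, is locally surjective if its derivatives have a smooth tame family of right inverses.

Consider the maps $f$ for which $\Delta_1\neq0$ at some point in some pair of charts. They form an open dense set. Let $f$ be one of them, represented near such a point by $Z_0$. Choose finitely many points of $M$ whose projectors $\Pi=UU^*$ have the same real span as all the $\Pi(x)$, $x\in M$. Choose a closed ball $B$ that avoids these points and on which $\Delta_1(Z_0)\ne0$.

The smooth functions supported in $B$ form a tame space [16, Part II, §1.3]. For small $u=(z,\chi)$ supported in $B$, with values in $\mathfrak m\oplus\mathfrak g$, put

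$$U_u=U(Z_0+z)e^\chi,\qquad \Phi(u)=U_u^*dU_u-U_0^*dU_0 .$$

Up to pointwise linear isomorphisms, $D\Phi(u)$ is the operator (20) at $Z_0+z$. By Lemma 8, it has a smooth tame family of differential right inverses $\mathcal R(u)$.

The kernel of $D\Phi(0)$ is nonzero. Otherwise $\mathcal R(0)D\Phi(0)$ would be the identity operator in the interior of $B$. If $\mathcal R(0)$ has order $r$, comparing jets would then give $(p+\gamma)\binom{n+s}{n}\le n\gamma\binom{n+s+r}{n}$ for all $s$. This contradicts $q>q_0$.

Choose $w_0\ne0$ in this kernel and a continuous linear functional $\ell$ with $\ell(w_0)=1$. Put $w(u)=w_0-\mathcal R(u)D\Phi(u)w_0$, which lies in $\ker D\Phi(u)$. Near $u=0$, the derivative of $(\Phi,\ell)$ has the smooth tame right inverse

$$(a,t)\mapsto\mathcal R(u)a+\frac{t-\ell(\mathcal R(u)a)}{\ell(w(u))}\,w(u).$$

By local surjectivity, there is a small $u\ne0$ with $\Phi(u)=0$.

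If $z$ were zero, then $e^\chi$ would be a parallel gauge transformation equal to $I$ on $\partial B$, forcing $\chi=0$. So $z\neq0$. Therefore $Z_0+z$ defines a map $f'\ne f$ that agrees with $f$ outside $B$ and induces the same connection.

Suppose that $f'=Tf$. Then $T$ commutes with the projectors at the chosen points, and hence with every $\Pi(x)$. This gives $f'=f$, a contradiction. ∎

## Appendix C. Proof of Lemma 3 and of statement 3 of Theorem 1

Put $U(0)=\begin{bmatrix}I\\0\end{bmatrix}$, $W_l=\begin{bmatrix}0\\X_l\end{bmatrix}$ and $P=I-UU^*$. By induction on $l$, we construct $U$ near $0\in\mathbb R^l$ such that $U^*\partial_iU=A_i$ and $(P\partial_iU)(0)=W_i$ for $i\le l$.

For $l=1$, fix $s\in\mathbb R$ and solve the ordinary differential equation

$$\partial_1U=UA_1+(1+sx_1)PW_1.\tag{21}$$

Its right side is tangent to the Stiefel manifold $\{U^*U=I\}$.

For $l\ge2$, define $\mathcal LY=(\Omega(P\partial_iU,Y))_{i<l}$ on $\mathbb F^{N\times k}$. By regularity, $\mathcal L$ is surjective at the initial jet. Since $\mathcal L=\mathcal LP$, the range of $\mathcal L^+$ lies in the range of $P$. Thus

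$$\partial_lU=UA_l+PW_l+\mathcal L^+\big((F_{il})_{i<l}-\mathcal LW_l\big)$$

is an analytic Cauchy–Kovalevskaya system on the Stiefel manifold. Solve it with the initial data already constructed on $x_l=0$. The last term vanishes at the origin, so $(P\partial_lU)(0)=W_l$.

Let $\tilde A=U^*dU$. By construction, $\tilde A_l=A_l$, and by (3), $\tilde F_{il}=F_{il}$ for $i<l$. Hence $a_i=\tilde A_i-A_i$ satisfies $\partial_la_i=[a_i,A_l]$. It vanishes on $x_l=0$, so it vanishes identically. This completes the induction.

The function $\|P\partial_1U\|^2$ is invariant under congruence and under changes of frame. Since $U(0)^*W_1=0$, equation (21) shows that on the $x_1$-axis it equals

$$(1+2sx_1)\|X_1\|^2+O(x_1^2).$$

Regularity implies $X_1\neq0$. So different values of $s$ give non-congruent germs, which proves Lemma 3.

Finally, let $q\ge q_0$. By Lemma 6, the tuple $X$ of an analytic germ is regular for all 1-jets outside a proper algebraic subset. By (3), Lemma 3 applies to the connection of such a germ. This proves statement 3 of Theorem 1. ∎
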